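\documentclass[12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Strain, shape and composition of \emph{embedded} nanostructures,
uniquely determined by a single Grazing Incidence X-ray Diffraction map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the diffuse intensity around one Bragg reflection, at one x-ray
energy, determines the complex diffracting density of a nanostructure
\emph{embedded} below a free surface, up to a lateral translation. The
composition and the displacement along the reciprocal lattice vector follow at
every point. The result holds in the standard continuum description of
diffraction, for any finite group of dots or sticks whose elastic dipole is seen
by the reflection. Shape, elastic constants and intensity scale need not be
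known, the strain phase need not be small, and no generic position is assumed.
The long range strain of the matrix acts as the reference wave. The depth profile
is given by a linear formula, and on a finite grid of cells finitely many
intensities give all compositions, with an error proportional to the noise.
\end{abstract}

\maketitle

The energy levels of a semiconductor quantum dot or wire depend on its size, its
composition and its strain. All three can change when the cap layer is grown, so
they have to be measured on the buried object. X-rays reach that object without
destroying it. However, the strained matrix scatters in the same region of
reciprocal space, and the phase of the scattered wave is not recorded.

L\'etoublon \emph{et al.} \cite{Letoublon} separated the two contributions for
InAs sticks in InP. From intensities at three or more energies near the As K-edge
(they used nine), they extracted the moduli of the As structure factor $F_A$ and
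of the total structure factor $F_T$, and their phase difference. This gave an
average height and strain. Interface mixing was then assessed with a finite
difference model, and the recovery of the full structure from 2D and 3D maps was
left as a goal. The method has since been applied to other capped islands
\cite{Coraux,Review}. It leaves one phase unknown at each momentum transfer.

Coherent diffraction imaging recovers such phases for isolated crystals
\cite{Pfeifer}. Its uniqueness theory assumes a bounded object and holds only for
generic ones \cite{Hayes,Grohs}. Even then, object and twin are not
distinguished, and there are nontrivial exceptions \cite{NovikovXu}. Knowing two
moduli and a relative phase, as in anomalous diffraction, still requires a
condition on common zeros \cite{Jaganathan,Usevich}. Strongly strained crystals
are treated in practice with additional constraints \cite{Minkevich}, with a part
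of the crystal taken as a known reference \cite{Pavlov}, or by scanning a focused
beam \cite{Li}. A buried island is not a bounded scatterer, since its
displacement field decays only as a power of the distance. We know of no
uniqueness theorem for a single map of such an object.

Here we show that this slow decay solves the phase problem. One energy is enough,
and it determines the structure point by point. Several older ideas enter the
proof: the asymmetry of Huang scattering as an interference between the core of a
defect and its far field \cite{Dederichs}, the use of an edge or a truncation rod
as a reference \cite{Heraldo,Yacoby}, and the analytic continuation of the ratio
of two amplitudes \cite{Walther}. Far field expansions have also been used to
prove uniqueness in holography with a known reference wave \cite{Novikov}. In our
case the reference is itself unknown. The work is theoretical, and no measurement
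or simulation is reported.

We write $R=(r,z)$, where $z\ge0$ is the depth and $r$ has $d$ components: $d=2$
for dots and finite sticks, $d=1$ for infinitely long wires. Near a reciprocal
lattice vector $G$, the structure factor per cell, relative to that of the
perfect matrix, is
\begin{equation}
\rho(R)=[1+c\,\chi(R)]\,e^{i\varphi(R)},\qquad \varphi=G\cdot u .
\label{rho}
\end{equation}
Here $u$ is the displacement, $\chi\in[0,1]$ the As fraction and $c$ the
scattering contrast. Let $(k,q)$ be the deviation of the momentum transfer from
$G$, and put $w=\rho-1$. Off the truncation rod $k=0$, the Distorted Wave Born
Approximation \cite{Dosch} gives, for a large exit angle,
\begin{equation}
I(k,q)=K|F(k,\mu-iq)|^2,\qquad
F(k,s)=\int_0^\infty e^{-sz}\,\hat w(k,z)\,dz,
\label{I}
\end{equation}
with $\hat w(k,z)=\int w(r,z)e^{ik\cdot r}d^dr$. The constant $K>0$ is a scale
factor and $\mu>0$ is the known attenuation of the amplitude with depth. As is
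usual in Bragg imaging, the phase $(k,q)\cdot u$ is neglected and $\mu$ is
constant over the map. Equation~(\ref{I}) is our definition of the data. We write
$k=tn$, with $t>0$ and $|n|=1$. The symbol $\nabla$ is the gradient in $r$.

We consider all bounded densities $\rho$ with the following two properties.

(a) Outside some half ball $|R|<R_0$, called the core, $\rho=e^{i\varphi}$ with
$\varphi=|R|^{-d}\Psi(R/|R|,1/|R|)$. The function $\Psi$ is real, and analytic on
the product of the closed hemisphere with $[0,1/R_0]$.

(b) The leading term $\varphi_0$ of $\varphi$, which is homogeneous of degree
$-d$, has the lateral Fourier transform
\begin{equation}
\hat\varphi_0(tn,z)=i\,G\cdot e^{itzM(n)}Z(n)^{-1}\Pi n .
\label{dipole}
\end{equation}
Here $\Pi$ is a real $3\times d$ matrix, the net elastic dipole. The $3\times3$
matrices $M(n)$ and $Z(n)$ are those of the Stroh formalism \cite{Ting,Fu}. Both
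are analytic in $n$. The eigenvalues of $M$ have positive imaginary parts. The
surface impedance $Z$ is Hermitian and positive definite, and
$Z(-n)=\overline{Z(n)}$.

Nothing is assumed inside the core, which may contain any number of islands.
Properties (a) and (b) only express that the matrix is a linearly elastic half
space with a free surface, unloaded at infinity, and that the core carries no net
force and no net Burgers vector. To see this, multiply $u$ by a smooth function
that is zero on the islands and one far away. The product is the response to
forces of bounded support and zero resultant. It is therefore a superposition of
first derivatives in $R'$ of the Green tensor ${\cal G}(R,R')$, with $R'$
bounded. These derivatives are homogeneous of degree $-d$ in $(R,R')$, and
analytic up to the surface for $R\neq R'$ \cite{Morrey}, which gives (a). The
leading term is obtained at $R'=0$, where the free surface condition expresses
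normal derivatives by lateral ones. It is thus the field of a dipole of surface
forces, which is (b).

Let $g(n)$ be the limit of (\ref{dipole}) as $t\to0$. It does not depend on $z$,
and $g(-n)=\overline{g(n)}$. We say that the reflection \emph{sees the dipole} if
\begin{equation}
b(n)=-\im g(n)=-G\cdot\re[Z(n)^{-1}]\,\Pi n
\label{b}
\end{equation}
is not identically zero. Equation~(\ref{jump}) below shows that this can be read
from the data. It holds in the usual situation. Take a cubic (001) crystal with
misfit $\epsilon\chi$, $\epsilon\ne0$, and equal elastic constants in islands and
matrix. Then $\Pi n=C_b\,\epsilon\,(\int\chi)\,n$, with $C_b$ the biaxial
modulus. For $n$ along $[110]$ or $[1\bar10]$, symmetry makes $n$ an eigenvector
of the positive matrix $\re Z^{-1}$. Hence $b(n)\neq0$ whenever $G\cdot n\ne0$,
for \emph{every} composition field $\chi\not\equiv0$. The (442) reflection of
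Ref.~\cite{Letoublon} is of this kind.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\rho$ and $\tilde\rho$ satisfy (a) and (b),
possibly with different cores and elastic constants, and let $b\not\equiv0$ for
$\rho$. Suppose that their intensities (\ref{I}), with scale factors $K$ and
$\tilde K$, agree for $0<|k|<k_0$ and for $q$ in some open interval. Then
$\tilde K=K$, and there is a vector $r_0$ such that
$\tilde\rho(r,z)=\rho(r-r_0,z)$ almost everywhere.}
\medskip

To pass from $\rho$ to the structure, assume
\begin{equation}
\re c>0\qquad\text{or}\qquad \re c<-|c|^2 .
\label{contrast}
\end{equation}
Then $|1+c\chi|^2$ is positive and has a nonzero derivative on $[0,1]$. The
modulus of $\rho$ gives $\chi$, hence the shape and the interface mixing. Its
phase gives $G\cdot u$, by continuity from infinity. For the (442) reflection,
$c=(f_P-f_{As})/(f_{In}-f_P)$. With Thomson scattering factors this lies in
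$(-1,0)$, so (\ref{contrast}) holds without tuning to an edge. The complex $F_A$
follows by transforming $\chi e^{i\varphi}$. Three non coplanar reflections that
see the dipole, aligned by means of $\chi$, give the whole strain tensor.

The proof has four steps. We expand the amplitude near the rod, reduce the
unknown phase to a function of $k$ alone, turn the condition $|\rho|=1$ in the
matrix into a differential equation, and show that this equation leaves only
translations.

\emph{First}, by (a), $w$ is far away a convergent sum of analytic terms
$w_j(R)$, homogeneous of degree $-d-j$, with $w_0=i\varphi_0$. Taylor's formula
in the variables $z/|r|$ and $1/|r|$ gives, for every $N$,
\begin{equation}
w=\sum_{j\le N}h_j(r,z)\,1_{|r|>1}+v_N,\qquad
|v_N|\le \frac{C_N(1+z)^{N+1}}{(1+|r|)^{d+N+1}} .
\label{tail}
\end{equation}
Each $h_j$ is homogeneous of degree $-d-j$ in $r$ and polynomial in $z$. (Where
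$|r|$ is below a fixed multiple of $1+z$, the bound holds for $w$ and for each
term separately, since $|w|\le C(1+|R|)^{-d}$.) The transform of $v_N$ has $N$
continuous derivatives in $k$. The transform of $h_j1_{|r|>1}$ is an entire
function plus $t^j(\sigma_j+\ell_j\log t)$, where $\sigma_j$ is smooth in $n$ and
$\ell_j$ is a homogeneous polynomial of degree $j$ in $n$ \cite{Hormander}.
Hence, as $t\to0$,
\begin{equation}
\hat w(tn,z)\sim\sum_{j\ge0}t^j\,[\,e_j(n,z)+\sigma_j(n,z)+\ell_j(n,z)\log t\,].
\label{exp}
\end{equation}
Here $e_j$ and $\ell_j$ are homogeneous polynomials of degree $j$ in $n$, while
$\sigma_j$ and $\ell_j$ are \emph{polynomials in $z$}. All coefficients and
remainders grow at most as a power of $z$. The term of order $j$, taken modulo
polynomials in $k$, determines $h_j$, because a distribution with a polynomial
transform is supported at $r=0$. Multiplying (\ref{exp}) by $k$ corresponds to
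applying $i\nabla$ to the $h_j$.

For $z>0$ the function $i\varphi_0(r,z)-h_01_{|r|>1}$ is integrable in $r$. By
(b), therefore, $\ell_0=0$, and we may take $\sigma_0=ig(n)$:
\begin{equation}
\hat w(0^+n,z)=e_0(z)+ig(n).
\label{limit}
\end{equation}
Below the core, $w=(\cos\varphi-1)+i\sin\varphi$. Average (\ref{limit}) over
$\pm n$ and take the real part. The terms in $\sin\varphi$ and in $g$ drop out.
Rescaling $r$ by $z$ then gives, by dominated convergence,
\begin{equation}
\re e_0(z)=\int(\cos\varphi-1)\,d^dr\sim-\frac{B}{z^{d}}\quad(z\to\infty),\qquad
B=\frac12\int\varphi_0(r,1)^2d^dr .
\label{deep}
\end{equation}
Since $b\not\equiv0$, we have $B>0$.

Denote by $E_j,S_j,L_j$ the Laplace transforms in $z$ of $e_j,\sigma_j,\ell_j$.
They are analytic for $\re s>0$, and $S_j,L_j$ are polynomials in $1/s$ without
constant term. In contrast, \emph{$E_0$ is not meromorphic at $s=0$}. If it were,
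so would be $E_0(s)+\overline{E_0(\bar s)}$, the transform of $2\re e_0$. But by
(\ref{deep}) the derivative of order $d-1$ of this function diverges
logarithmically as $s\to0^+$. This fact, which rests only on the positivity of
$\varphi_0^2$, replaces the usual assumption of a generic object.

\emph{Second}, fix a direction with $b(n)\neq0$. We treat $\log t$ as a symbol
$\lambda$ and work with formal power series in $t$, whose coefficients are
polynomials in $\lambda$ with meromorphic functions of $s$ as coefficients. Let
\[
F_\pm=\sum_j(\pm t)^j\,[\,E_j(\pm n,s)+S_j(\pm n,s)+L_j(\pm n,s)\lambda\,],
\qquad D=F_+-F_- .
\]
These are the expansions of $F$ on the two sides of the rod, with $t$ changed to
$-t$ in the second. Their leading terms $E_0+ig(\pm n)/s$ are nonzero and free of
$\lambda$, so $F_\pm$ are invertible. By parity, the $E_j$ and $L_j$ cancel in
$D$. Thus the coefficients of $sD$ are polynomials in $1/s$, and the first one is
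the nonzero constant $2b(n)$. The series $s\tilde D$ of the second structure has
the same form, with first coefficient $2\tilde b(n)$.

Put $f^\dagger(s)=\overline{f(2\mu-\bar s)}$, which equals $\overline{f(s)}$ on
the line $\re s=\mu$, and let $\kappa=K/\tilde K$. Equality of the intensities
gives $\tilde F_\pm\tilde F_\pm^\dagger=\kappa F_\pm F_\pm^\dagger$, coefficient
by coefficient. This holds on a segment of that line, hence in the strip
$0<\re s<2\mu$. The ratios $U_\pm=\tilde F_\pm/F_\pm$ therefore satisfy
\begin{equation}
U_\pm=\kappa/U_\pm^\dagger .
\label{unit}
\end{equation}
The coefficients on the left are meromorphic for $\re s>0$, and those on the
right for $\re s<2\mu$. They are thus meromorphic in the whole plane. Now
\begin{equation}
(U_+-U_-)F_+=\tilde D-U_-D ,
\label{split}
\end{equation}
and all coefficients on the right are meromorphic in the plane. If
$U_+\neq U_-$, the lowest power of $t$ in (\ref{split}) would make $E_0$
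meromorphic, which it is not. Hence $U_+=U_-=U$, and $U=(s\tilde D)/(sD)$.

It follows that the coefficients of $U$ are polynomials in $1/s$, free of
$\lambda$. The first is a constant, nonzero by (\ref{unit}). The coefficients of
$\kappa/U^\dagger$ are then polynomials in $1/(2\mu-s)$. By (\ref{unit}), all of
them are constants: \emph{$U$ does not depend on $s$}.

Choose a linear functional $\Lambda$ on the functions analytic for $\re s>0$,
which vanishes on polynomials in $1/s$ and has $\Lambda E_0=1$. Applying it to
$\tilde F_+=UF_+$ gives
$U=\sum_jt^j\Lambda\tilde E_j(n)\big/\sum_jt^j\Lambda E_j(n)$. Numerator and
denominator are formal power series in $k=tn$, and the denominator starts with 1.
So $U=U(k)$ is one formal power series in $k$, the same for all directions, with
$U\bar U=\kappa$. As $b$ is analytic and odd, it vanishes in at most finitely
many directions, and these are reached by continuity. Inverting the Laplace
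transform, we find that for almost every $z$
\begin{equation}
\text{the expansion (\ref{exp}) of $\tilde w$ is $U(k)$ times that of $w$.}
\label{U}
\end{equation}

\emph{Third}, we return to real space. By (\ref{U}), the series $\sum\tilde h_j$
equals $U(i\nabla)\sum h_j$. The $h_j$ contain all Taylor coefficients at $z=0$
of the analytic functions $w_j$. Therefore
\begin{equation}
e^{i\tilde\varphi}-1=U(i\nabla)\,(e^{i\varphi}-1),
\label{far}
\end{equation}
as an identity between series of homogeneous functions of $R$. Its first term is
$\tilde\varphi_0=U_0\varphi_0$, where $U_0=U(0)\ne0$. So $U_0$ is real and
$\tilde B=U_0^2B$. On the other hand (\ref{U}) and (\ref{deep}) give
$\tilde B=U_0B$. Hence $U_0=1$ and $\kappa=1$, which fixes the intensity scale.

Since $U\bar U=1$, the linear term of $U$ is $ik\cdot r_0$ with $r_0$ real. We
remove it by translating $\tilde\rho$. Then $U(i\nabla)=1+{\cal P}+i{\cal T}$,
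where ${\cal P}$ and ${\cal T}$ are series in $\nabla$ with real coefficients and
no term of order below two. Put $\delta=({\cal P}+i{\cal T})e^{i\varphi}$. By
(\ref{far}), $|e^{i\varphi}+\delta|^2=1$, that is
\begin{equation}
\cos\varphi\,{\cal P}\cos\varphi+\sin\varphi\,{\cal P}\sin\varphi
-\cos\varphi\,{\cal T}\sin\varphi+\sin\varphi\,{\cal T}\cos\varphi
+\tfrac12|\delta|^2=0 .
\label{modulus}
\end{equation}
Suppose that $U\ne1$. Let $P$ and $T$ be the lowest order parts of ${\cal P}$ and
${\cal T}$, of orders $m$ and $m'$ (infinite if the series is zero). The terms of
(\ref{modulus}) that are linear in ${\cal P}$ begin with
$\varphi_0P\varphi_0-\frac12P(\varphi_0^2)$, of degree $-2d-m$. Those linear in
${\cal T}$ begin with $-T\varphi_0$, of degree $-d-m'$. The term $|\delta|^2$ has
degree at most $-2d-2\min(m,m')$, which is below the larger of these two. Keep
the highest degree, set $z=1$ and write $\Phi(r)=\varphi_0(r,1)$. We obtain
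\begin{equation}
P(\Phi^2)-2\Phi\,P\Phi+2\,T\Phi=0 ,
\label{key}
\end{equation}
where $P$ is replaced by zero if $m+d>m'$, and $T$ by zero if $m+d<m'$. The two
operators are not both zero.

\emph{Fourth}, we show that (\ref{key}) is impossible. If $P=0$, then
$T(-ik)\hat\Phi(k)=0$. This forces the square integrable function $\Phi$ to
vanish, contrary to $B>0$. So let $P\ne0$, of order $m\ge2$, with $T$ either zero
or of order $m+d$.

For wires, $P$ is a multiple of $\partial_x^m$. Integrate (\ref{key}) over $x$,
after multiplying by $x$ if $m$ is odd. Since
$\partial_x^j\Phi=O(|x|^{-1-j})$, the first and last terms give zero. The middle
term is a nonzero multiple of $\int(\partial_x^{\lfloor m/2\rfloor}\Phi)^2dx$,
which is positive. This is a contradiction.

For $d=2$ we continue $\Phi$ to complex $r$, up to a singular point. Write
$n=(\cos\theta,\sin\theta)$ and denote $d/d\theta$ by a prime. Inverting
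(\ref{dipole}) in polar coordinates gives
\begin{equation}
\Phi(r)=\frac1{4\pi^2}\int_0^{2\pi}\Gamma(\theta,n\cdot r)\,d\theta,\qquad
\Gamma(\theta,p)=-i\,G\cdot(M-p)^{-2}Z^{-1}\Pi n .
\label{plane}
\end{equation}
The function $\Gamma$ is rational in $p$, vanishes at infinity and is not zero.
Reduce it to lowest terms over the field of meromorphic functions of $\theta$,
with a monic denominator. The roots $p_\alpha(\theta)$ of this denominator are
eigenvalues of $M$. Its coefficients are therefore bounded, hence analytic, and
so are those of the numerator. Except at finitely many angles, the distinct roots
are locally analytic and are poles of $\Gamma$ of constant order.

Let $H(\theta)=\min_\alpha\im p_\alpha(\theta)$, a continuous positive function,
and let
\[
\Omega=\{y\in\mathbb R^2:\ n\cdot y<H(\theta)\text{ for all }\theta\}.
\]
This set is open, bounded and convex, and contains the origin. By (\ref{plane}),
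$\Phi$ is holomorphic for $\im r\in\Omega$, and (\ref{key}) remains true there.
Each boundary point $y$ has a contact angle $\theta_0$, at which $n\cdot y=H$.

A given angle $\theta_0$ is a contact angle of at most one boundary point.
Indeed, take a root with imaginary part $H(\theta_0)$, and let $p_*(\theta)$ be
the mean of the roots that merge into it at $\theta_0$. This mean is analytic
near $\theta_0$, and $\im p_*\ge H\ge n\cdot y$ with equality at $\theta_0$. So
both $n\cdot y$ and $n'\cdot y$ are fixed at $\theta_0$. Moreover, a boundary
point with two contact angles is a corner, and a convex curve has at most
countably many corners. Hence uncountably many angles are the \emph{only} contact
angle of some boundary point.

We choose such a pair $(\theta_0,y)$, with direction $n_0$. We avoid the
exceptional angles above, the zeros of $P(n)$, those of $T(n)$ if $T\neq0$, and
the isolated zeros of the functions $(\im p_\alpha)''+\im p_\alpha$. Let
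$p_\alpha$ be a root with $\im p_\alpha=H$ at $\theta_0$. The function
$\im p_\alpha-n\cdot y$ is nonnegative and vanishes at $\theta_0$. Its second
derivative there is $(\im p_\alpha)''+\im p_\alpha$. If this expression vanished
identically, then $\im p_\alpha=n\cdot y$ near $\theta_0$, and the contact angle
would not be unique. The minimum is therefore nondegenerate.

Choose the real vector $x$ so that $n\cdot x=\re p_\alpha$ and
$n'\cdot x=\re p_\alpha'$ at $\theta_0$, and put
$r_\varepsilon=x+i(y-\varepsilon n_0)$. For small $\varepsilon>0$ we have
$\im r_\varepsilon\in\Omega$. With $\tau=\theta-\theta_0$,
\[
p_\alpha-n\cdot r_\varepsilon=i\varepsilon\cos\tau+\eta\tau^2+O(\tau^3),
\qquad \im\eta>0 .
\]
The modulus of this quantity is at least a constant times $\varepsilon+\tau^2$.
Near $\theta_0$ the other roots stay away from $n\cdot r_\varepsilon$, and away
from $\theta_0$ all roots do. Let $\nu\ge1$ be the order of the pole $p_\alpha$,
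and put $\gamma=\nu-\frac12$. For $\im\zeta>0$,
\[
\int_{-\infty}^{\infty}(\zeta+\eta\tau^2)^{-\nu}d\tau=C_0\,\zeta^{-\gamma},
\qquad C_0\neq0 .
\]
Differentiate (\ref{plane}), rescale $\tau$ by $\sqrt\varepsilon$ and use this
formula and its $\zeta$ derivatives. Dominated convergence gives, for every multi
index $\beta$,
\begin{equation}
\partial^\beta\Phi(r_\varepsilon)
=[\,C\,(\gamma)_{|\beta|}\,n_0^\beta+o(1)\,]\,(i\varepsilon)^{-\gamma-|\beta|},
\qquad C\ne0,
\end{equation}
where $(\gamma)_j=\gamma(\gamma+1)\cdots(\gamma+j-1)$. By the Leibniz rule and
the identity $\sum_j\binom mj(\gamma)_j(\gamma)_{m-j}=(2\gamma)_m$,
\begin{equation}
P(\Phi^2)-2\Phi P\Phi\ \sim\
C^2P(n_0)\,[\,(2\gamma)_m-2(\gamma)_m\,]\,(i\varepsilon)^{-2\gamma-m}.
\end{equation}
The bracket is positive because $m\ge2$. If $T\ne0$, then
$T\Phi\sim C\,T(n_0)(\gamma)_{m+2}(i\varepsilon)^{-\gamma-m-2}$. The two
exponents differ, since $\gamma$ is a half integer. These terms cannot cancel,
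and (\ref{key}) is again contradicted.

We conclude that $U=1$. By (\ref{far}) all homogeneous terms of $\tilde w$ and
$w$ agree, so by (a) the two functions are equal outside a half ball. For almost
every $z$, the lateral transform of $\tilde w-w$ is then an entire function of
$k$, and by (\ref{U}) its Taylor series is zero. Hence $\tilde w=w$, and the
theorem is proved.

The lowest order of this argument can be used directly. By (\ref{limit}), the
amplitudes on the two sides of the rod are $E\pm b/s$, where
$E=E_0+i\re g(n)/s$. The intensity therefore jumps across the rod by
\[
J(q)=I(0^+n,q)-I(-0^+n,q)=\frac{4Kb\,\re(sE)}{\mu^2+q^2}.
\]
As a function of $q$, $sE$ is the Fourier transform of a distribution supported
in $z\geq0$, equal to $e^{-\mu z}de_0/dz$ for $z>0$. Its complex conjugate comes
from $z\le0$. The two are separated by a Fourier transform:
\begin{equation}
2K\,b(n)\,\frac{de_0}{dz}
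=e^{\mu z}\int\frac{dq}{2\pi}\,(\mu^2+q^2)\,J(q)\,e^{-iqz},\qquad z>0,
\label{jump}
\end{equation}
in the sense of distributions. By (\ref{deep}), $J$ vanishes identically only if
$b(n)=0$. Otherwise (\ref{jump}) gives the complex depth profile $e_0$, up to a
real factor and an additive constant, with no iteration.

At two energies, with known relative normalisation, the profiles differ by
$(c_1-c_2)\int\chi e^{i\varphi}d^dr$. This vanishes below the islands, which
fixes the constant. One thus obtains the depth profile whose transform is $F_A$
along the rod, including its phase. Formula (\ref{jump}) is linear in the
intensity. It therefore also applies to a dilute population of unequal islands
whose intensities add. It then returns the mean profile weighted by $b$, that is,
by the As content when the elastic constants are equal.

We finally turn to the fit of a model made of cells. Take the cubic crystal
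described after (\ref{b}), with known $K$ and with (\ref{contrast}), and let
$\chi$ be constant on each of $N$ fixed rectangular cells and zero elsewhere.
Then $\varphi$ is linear in the $N$ compositions. Let ${\cal A}$ be the compact
convex set defined by $0\le\chi\le1$, $\int\chi\ge V_0>0$ and $\int r\chi=0$. The
last condition removes translations. The elementary compactness argument used
below is standard in inverse problems \cite{Bourgeois}.

\medskip
\noindent\textbf{Corollary.} \emph{There are finitely many points $(k_i,q_i)$ in
the window of the theorem, and a constant $C$, such that for all
$\chi,\tilde\chi\in{\cal A}$}
\begin{equation}
\max_{\rm cells}|\chi-\tilde\chi|\le
C\max_i|I_\chi(k_i,q_i)-I_{\tilde\chi}(k_i,q_i)| .
\label{stable}
\end{equation}

At each point with $k\ne0$, the intensity is a smooth function of the
compositions. We first show that its differential is injective. Let $\delta\chi$
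be a variation with $\delta I=0$ in the window. The variation $\delta\rho$ is
bounded and has expansions of the form (\ref{tail}) and (\ref{exp}). The ratios
$V_\pm=\delta F_\pm/F_\pm$ satisfy $V_\pm=-V_\pm^\dagger$, which takes the place
of (\ref{unit}). As in the second step, their coefficients are meromorphic in the
plane, $V_+=V_-=\delta D/D$, and this is a power series $V(k)$ independent of
$s$. Its coefficients are imaginary.

The leading far field term gives $\delta\varphi_0=V(0)\varphi_0$, so $V(0)$ is
also real, hence zero. Write $V=ik\cdot r_0+V_2$, where $V_2$ has order at least
two. Outside the core $\re(e^{-i\varphi}\delta\rho)=0$, and the term in $r_0$
does not contribute to this real part. What remains is (\ref{modulus}) without
$|\delta|^2$, for $V_2(i\nabla)={\cal P}+i{\cal T}$. The third and fourth steps
give $V_2=0$. As at the end of the proof, $\delta\rho=-r_0\cdot\nabla\rho$ in the
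sense of distributions.

If $r_0\neq0$, then $\rho$ is Lipschitz along $r_0$, because $\delta\rho$ is
bounded. The piecewise constant function $|\rho|$ is then constant along that
direction, hence equal to 1. This means $\chi=0$, which is excluded. So
$\delta\rho=0$, and (\ref{contrast}) gives $\delta\chi=0$.

The pairs $(\chi,\delta\chi)$ with $\chi\in{\cal A}$ and $|\delta\chi|=1$ form a
compact set. Finitely many points $(k_i,q_i)$ therefore suffice to bound
$\max_i|\delta I|$ from below on it. By convexity and uniform continuity of the
differential, (\ref{stable}) holds when $|\chi-\tilde\chi|$ is less than some
fixed number. The remaining pairs also form a compact set. The theorem separates
each of them at some point of the window, so finitely many more points complete
the proof.

These results have limits. The theorem concerns a finite, coherently illuminated
group of islands below a flat surface. It does not cover an infinite periodic
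array, or the ensemble average over a dense disordered layer such as the sample
of Ref.~\cite{Letoublon}. There, anomalous contrast remains the practical way to
isolate $F_A$. Alloy disorder and thermal diffuse scattering are not included in
(\ref{I}). Beyond its lowest order the proof is not a numerical algorithm, and we
have not estimated the number of points or the constant in (\ref{stable}). The
constant may grow quickly as the cells are refined or the window is reduced.

In conclusion, one diffraction map at one energy fixes the shape, the composition
and the displacement along $G$ of every \emph{embedded} nanostructure whose
elastic dipole is seen by the reflection. The three energies of the anomalous
method, the bounded support of coherent imaging and the restriction to generic
objects are all unnecessary for uniqueness. The next steps are to estimate the
photon counts required and to treat dense ensembles.

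\end{document}
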